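\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}

\title{Full Manipulation of Non-Bayesian Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We ask how much a sender can gain by providing information sequentially to a non-Bayesian receiver. Suppose that the prior is atomless, and that the receiver's updating rule responds to information and does not depend on how states are described. Then either the rule is Bayes' rule, or the sender can induce any state-contingent belief, with arbitrary accuracy, and approach the first-best payoff. The size of the bias is irrelevant. With finitely many states and a conservative Bayesian who puts weight $\alpha$ on her prior, we show that the best accuracy the sender can guarantee is of the order of the $\ell^{1/(1-\alpha)}$ norm of the prior.

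\vspace{4mm}
\noindent Keywords: Bayesian persuasion, biased belief updating, sequential persuasion, manipulation.
\end{abstract}

\newpage

\section{Introduction}\label{sec-intro}

In the persuasion model of \citet{KG}, the receiver is protected by the requirement that her posteriors average to her prior. \citet{dCZ} show that a version of this protection survives when the receiver distorts Bayesian posteriors, so that the sender's problem can still be solved by concavification. \citet{AD} then observe that a sender who faces such a receiver can often do strictly better by spreading information over several periods. They leave open how much better. The sender's problem becomes a dynamic program that is hard to solve, and what they can show, in two-state examples with a conservative receiver, is that the first-best remains out of reach.

In this paper we determine the value of sequential persuasion when the state space is rich, and we find that the receiver has no protection at all. We consider updating rules that are \emph{description-invariant}: the receiver does not revise the relative likelihood of states that an information structure treats identically, and the names of states play no role. Conservative Bayesianism and geometric under- and overreaction are examples. We also ask that the rule be \emph{responsive}, meaning that for some information structure and in some state the receiver's expected posterior differs from her prior.

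Our main result, Theorem~\ref{thm-main}, is a dichotomy. If the prior is atomless, then every such rule other than Bayes' rule is \emph{fully manipulable}. The sender can name a belief for each payoff state and bring the receiver arbitrarily close to it, with probability arbitrarily close to one. We assume neither continuity nor any direction of bias. One mistake, after one signal of one information structure, is enough. It follows that the value of sequential persuasion is the first-best payoff (Corollary~\ref{cor-value}). If the rule is continuous, the conclusions hold approximately on all sufficiently fine finite state spaces (Corollary~\ref{cor-fine}).

The mechanism is simple to describe. A rich state contains details that nobody cares about, and the sender starts by providing information about them. This leaves the receiver's view of the payoff state unchanged, but her errors about the details compound. Eventually there is an event that the sender knows to be almost certain and that the receiver considers almost impossible. From then on the receiver interprets each information structure by what it does outside this event, while the signal is generated by what it does inside. The sender controls the two separately.

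Under the assumptions of \citet{AD}, namely interior beliefs and eventual learning, the sender needs only true statements, succeeds with probability one, and does not have to know the rule (Proposition~\ref{prop-true}). Nor does the state space have to be large. In their Prosecutor-Judge example they prove that no strategy obtains a conviction with probability above $0.625$. If the state also records four coin tosses, then nine true statements obtain a conviction for sure.

Our second main result measures how much richness is needed. Let the receiver be a conservative Bayesian with weight $\alpha$ on her prior, and let the state space be any finite set. Theorem~\ref{thm-finite} shows that the accuracy with which the sender can dictate beliefs is of the order of the $\ell^{1/(1-\alpha)}$ norm of the prior. The upper and lower bounds match up to a factor that depends neither on $\alpha$ nor on the details. With $K$ equally likely details the accuracy is of order $K^{-\alpha}$. Finally, Proposition~\ref{prop-limit} gives the exact limit of the sender's value in finite environments as $\alpha\to1$.

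\subsection{Related literature}

We use the sequential updating procedure of \citet{AD}. Their results identify environments in which several periods are better than one. \citet{Kob} and \citet{YY} characterize the rules for which several periods are never better than one, and the answer is the divisibility property of \citet{Cripps}. These papers compare the sequential value with the static value. We compute the sequential value, for a class of rules that includes both divisible and non-divisible ones.

The closest result in form is that of \citet{LMR}, who prove full manipulation of a receiver who neglects the correlation between signals. That result concerns one particular bias. Ours says that in rich state spaces the same conclusion holds for every responsive, description-invariant departure from Bayes' rule. We return to the comparison in Subsection~\ref{subsec-neglect}.

There are several known senses in which a non-Bayesian is vulnerable. She can be made to accept a losing sequence of bets \citep{Teller}, and she can be harmed by additional information \citep{Whit}. \citet{vBW} find that with a single information structure it is overreaction, and not underreaction, that exposes an agent to exploitation. In our setting the sender controls the receiver's belief itself, and underreaction is no defense.

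Our arguments draw on several earlier ideas. That a sender benefits from disagreement is a theme of \citet{AC}. In their paper priors differ from the outset, whereas here the sender creates the disagreement. The way errors compound is the singularity of product measures, and we use the Hellinger argument of \citet{Kak}. Description invariance is a relative of van Fraassen's representation independence; see \citet{GH}. Conservative Bayesianism was axiomatized by \citet{Eps}. Our lower bound in Theorem~\ref{thm-finite} starts from the concavity of the logarithm, as does the proof by \citet{ENS} that underreaction does not prevent learning.

\section{The model}\label{sec-model}

\subsection{Environment}

A sender S and a receiver R share a prior $\mu_0$ on a measurable space $\Theta$ of states. Once S has finished providing information, R chooses an action $a\in A$ that maximizes the expectation of $u(\theta,a)$ under her belief, and S obtains $v(\theta,a)$.

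We fix a partition $\{\Theta_\omega\}_{\omega\in\Omega}$ of $\Theta$ into finitely many events of positive probability, with $|\Omega|\ge2$. We call the index $\omega(\theta)$ of the event containing $\theta$ the \emph{payoff state}, and we refer to the rest of $\theta$ as the \emph{details}. The leading case is that payoffs depend only on $\omega$. But $\Theta$ may also be an interval on which payoffs vary continuously, in which case the partition should be thought of as a fine grid.

The marginal of a belief $\nu$ on $\Omega$ is denoted by $\bar\nu$. We write $m_0=\bar\mu_0$ and $m_{\min}=\min_\omega m_0(\omega)$. Distances in $\Delta(\Omega)$ are in total variation, $d(m,m')=\frac12\sum_\omega|m(\omega)-m'(\omega)|$.

An \emph{information structure} is a measurable map $\sigma:\Theta\to\Delta(X)$ that takes finitely many values, where $X$ is a finite set of signals. Its level sets are its \emph{cells}. If every value of $\sigma$ is a point mass then $\sigma$ just announces the cell that contains the state, and we call the signal a \emph{true statement}.

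\subsection{Biased updating}

Suppose that R holds the belief $\nu$ and faces $\sigma$. Let $C_1,\dots,C_k$ be the cells with positive $\nu$-probability, let $p_j=\nu(C_j)$, and let $\sigma_j\in\Delta(X)$ be the value of $\sigma$ on $C_j$. We call $P=(p_j,\sigma_j)_{j=1}^k$ the \emph{profile}. Thus a profile is any list of distinct signal distributions together with positive weights that sum to one. After a signal $x$, Bayes' rule assigns to $C_j$ the probability
\[
B_j(P,x)=\frac{p_j\sigma_j(x)}{\sum_i p_i\sigma_i(x)}.
\]
We only consider signals for which the denominator is positive. No other signal occurs under the strategies that we construct.

\begin{definition}\label{def-invariant}
An updating rule is \textbf{description-invariant} if R's new belief has the form
\begin{equation}\label{eq-rule}
\sum_{j=1}^k D_j(P,x)\,\nu(\cdot\,|\,C_j),
\end{equation}
where the probability vector $D(P,x)$ depends only on the profile and the signal. Reordering the cells reorders $D(P,x)$ accordingly.
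\end{definition}

Equivalently, R reaches the same conclusions whether or not her description of the world includes distinctions on which the information structure does not depend. The rule is \emph{Bayes' rule} if $D=B$. Our main example is \emph{conservative Bayesianism},
\[
D(P,x)=\alpha p+(1-\alpha)B(P,x),\qquad \alpha\in(0,1).
\]
Other examples are the geometric rules $D_j\propto p_j\sigma_j(x)^\beta$, rules that ignore weak signals, and conservative rules in which $\alpha$ varies with the probability of the signal or with the number of possible signals.

A receiver who ignores everything cannot be manipulated, so some reaction to information must be assumed.

\begin{definition}\label{def-responsive}
A description-invariant rule is \textbf{responsive} if there are a profile $P$ and a cell $j$ such that $\sum_x\sigma_j(x)D(P,x)\ne p$.
\end{definition}

This is a weak requirement. Following \citet{dCZ}, call a rule a \emph{systematic distortion} if R's new belief depends only on her old belief and on the Bayesian posterior. A description-invariant systematic distortion is responsive unless it never changes R's belief. To see this, take a signal $x$ that changes her belief, and form a binary information structure that sends $x$ on $C_j$ with probability $\sigma_j(x)/\max_i\sigma_i(x)$. The Bayesian posterior after $x$ is as before, and in some cell $x$ is now certain.

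\subsection{Sequential persuasion}

A \emph{strategy} specifies, for each history of signals, either a new information structure or the decision to stop. The number of periods is bounded. In each period R knows the information structure, observes the signal, and applies her rule to the belief she held at the end of the previous period. Probabilities of histories are always the true ones. We write $\nu$ for R's final belief when no confusion can arise.

A \emph{target} is a list $\tau=(\tau_\omega)_{\omega\in\Omega}$ of beliefs in $\Delta(\Omega)$, one for each payoff state.

\begin{definition}\label{def-manip}
A strategy \textbf{$\eps$-implements} the target $\tau$ if
\[
\Pr\big(d(\bar\nu,\tau_\omega)\le\eps \,\big|\, \theta\in\Theta_\omega\big)\ge1-\eps\qquad\text{for every }\omega\in\Omega .
\]
R is \textbf{fully manipulable} if every target can be $\eps$-implemented for every $\eps>0$.
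\end{definition}

\section{Atomless priors}\label{sec-atomless}

We begin with the example mentioned in the introduction.

\begin{example}\label{ex-judge}
A defendant is guilty with probability $1/4$, and the judge convicts if her belief in guilt is at least $1/2$. She is a conservative Bayesian with $\alpha=1/2$. If guilt and innocence are the only two states, \citet{AD} show that the probability of conviction is $1/3$ under the best single information structure, and is at most $0.625$ under any strategy.

Now let the state also record four fair coin tosses, independent of guilt. In the first four periods the prosecutor announces the tosses one at a time. After each announcement the judge assigns probability $3/4$ to the announced side. Her belief in guilt is still $1/4$, and she assigns probability $(3/4)^4=81/256$ to the event that all four coins fell as announced.

The prosecutor next reveals whether the following event $F$ occurred: \emph{the defendant is guilty, or the coins fell as announced}. The answer is always yes. To the judge, however, it is evidence of guilt, since her probability of guilt conditional on $F$ is
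\[
\frac{1/4}{1/4+(3/4)(81/256)}=\frac{256}{499}>\frac12 .
\]
Each repetition of this statement halves the distance between her belief in guilt and $256/499$. After the statement has been made five times her belief exceeds $0.504$. She convicts with probability one.
\hfill\qed
\end{example}

The example relies on the judge doubting conclusive evidence and being moved by repetition. Neither feature is needed.

\begin{theorem}\label{thm-main}
Suppose that $\mu_0$ is atomless and that R's rule is description-invariant and responsive. Then R is fully manipulable if and only if her rule is not Bayes' rule.
\end{theorem}

The strategy in the proof has three stages. First, S takes a profile at which R errs and applies it to many independent details. This produces an event $E$ that contains the true state with high probability and that R considers very unlikely. Second, S uses an information structure that reveals the payoff state on $E$, but whose cells are independent of the payoff state according to R. Thus S learns $\omega$ and R learns nothing about it. Third, S repeatedly uses a profile to which R responds. The event $E$ is always placed in the same cell, so S knows how R will reweight the cells on average. The rest of the state space is divided so that this reweighting moves her a small step toward the target.

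Theorem~\ref{thm-main} settles the sender's problem. Let $A^*$ be the set of actions that are optimal for R at some belief on $\Theta$. No strategy can give S more than the \emph{first-best} payoff
\[
\bar V=\int\max_{a\in A^*}v(\theta,a)\,d\mu_0(\theta).
\]
Call the environment \emph{regular} if $\Theta$ and $A$ are compact metric spaces, $\mu_0$ is atomless with full support, $u$ and $v$ are continuous, and the actions that are uniquely optimal at some belief are dense in $A^*$. The last condition only removes the role of tie-breaking. The \emph{value} of sequential persuasion is the supremum of S's payoff over all strategies.

\begin{corollary}\label{cor-value}
In every regular environment, the value of sequential persuasion is $\bar V$ for every responsive, description-invariant rule other than Bayes' rule.
\end{corollary}

For description-invariant systematic distortions, then, only three values are possible. The value is that of Bayesian persuasion under Bayes' rule, that of no information under the rule that never moves, and $\bar V$ under every other rule.

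\begin{example}
Let $\theta$ be uniform on $[0,1]$, let $A=[0,1]$, and let $u(\theta,a)=-(a-\theta)^2$. If $v(\theta,a)=a$, the value is $1/2$ against a Bayesian and $1$ against every rule in Corollary~\ref{cor-value}. If $v(\theta,a)=-(a-\theta-b)^2$ with $b\in(0,1]$, as in \citet{CS}, the two values are $-b^2$ and $-b^3/3$. Nothing has been added to these environments. The distant digits of $\theta$ serve as the details.
\hfill\qed
\end{example}

The strategy of Theorem~\ref{thm-main} involves only finitely many events, so it can be carried out on a suitable finite state space. Under continuity any fine enough space will do.

\begin{corollary}\label{cor-fine}
Let the rule be description-invariant, responsive and non-Bayesian, and suppose that $D(P,x)$ is continuous in the weights $p$. For every $m_0$ and $\eps>0$ there is $\eta>0$ with the following property. If $\Theta$ is finite, $\bar\mu_0=m_0$, and $\mu_0(\theta)\le\eta$ for all $\theta$, then every target can be $\eps$-implemented.
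\end{corollary}

\section{True statements}\label{sec-true}

The strategy of Theorem~\ref{thm-main} is tailored to R's rule, may use noisy signals, and fails with small probability. All three qualifications disappear under the two assumptions on which \citet{AD} rely. We state them in the form that we need.

\begin{definition}
A description-invariant rule is \textbf{interior} if after a true statement every cell that had positive probability still has positive probability. It satisfies \textbf{eventual learning of states} if repeating a true statement drives the probability of the announced cell to one, whenever this probability is initially positive.
\end{definition}

\begin{proposition}\label{prop-true}
Suppose that $\mu_0$ is atomless, and fix a target $\tau$. There are strategies $\sigma^{n,n'}$, which consist of $n+n'$ true statements and do not depend on R's rule, with the following properties.
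\begin{enumerate}
\item[(i)] Let the rule be description-invariant and interior and satisfy eventual learning of states. Given $\eps>0$, if $n$ is large and $n'$ is large given $n$, then $d(\bar\nu,\tau_{\omega(\theta)})\le\eps$ with probability one.
\item[(ii)] If R is a conservative Bayesian then, with probability one,
\[
d(\bar\nu,\tau_{\omega(\theta)})\le\frac{|\Omega|}{m_{\min}}\Big(1-\frac\alpha2\Big)^n+\alpha^{n'} .
\]
\end{enumerate}
Conversely, against a conservative Bayesian any strategy with at most $N$ periods satisfies $\EE[\bar\nu(\omega)\,|\,\theta\in\Theta_\omega]\ge m_0(\omega)\max\{\alpha,1-\alpha\}^N$ for every $\omega$.
\end{proposition}

For a given $m_0$ and small $\eps$, the number of periods that is necessary and sufficient to $\eps$-implement every target against a conservative Bayesian is therefore of order $\log(1/\eps)/\min\{\alpha,1-\alpha\}$. A small bias delays manipulation but does not limit it. Notice also that a Bayesian who hears the statements of $\sigma^{n,n'}$ simply learns the payoff state.

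\section{Finite state spaces}\label{sec-finite}

In this section $\Theta$ is finite, $\mu_0$ has full support, and R is a conservative Bayesian. We ask what it is about the prior that protects her. Let $q=1/(1-\alpha)$, and define
\[
\|F\|=\Big(\sum_{\theta\in F}\mu_0(\theta)^q\Big)^{1/q}\quad\text{for }F\subseteq\Theta,
\qquad\qquad
r=\max_{\omega\in\Omega}\|\Theta_\omega\| .
\]
Equivalently, $\|F\|=\mu_0(F)e^{-\alpha H}$, where $H$ is the R\'enyi entropy of order $q$ of $\mu_0(\cdot|F)$. Write $\EE_\theta$ for the expectation conditional on the state $\theta$.

\begin{theorem}\label{thm-finite}
Let R be a conservative Bayesian on a finite state space.
\begin{enumerate}
\item[(i)] For every strategy and every non-empty $F\subseteq\Theta$,
\begin{equation}\label{eq-kraft}
\sum_{\theta\in F}\mu_0(\theta)^q\;\EE_\theta\big[\nu(F)^{-q}\big]\le1 .
\end{equation}
Consequently, if $\tau_\omega(\omega)=0$ for all $\omega$, then under every strategy there is a state $\theta$ with $\EE_\theta[d(\bar\nu,\tau_{\omega(\theta)})]\ge r$.
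\item[(ii)] For every target $\tau$ there is a strategy under which, with probability one,
\[
d(\bar\nu,\tau_{\omega(\theta)})\le\frac{3|\Omega|}{2m_{\min}}\;r .
\]
\end{enumerate}
\end{theorem}

Hence, for a given $m_0$, a sequence of finite environments approaches full manipulability, uniformly over states and targets, if and only if $r\to0$. This allows $\alpha$ to vary along the sequence. If each payoff state has $K$ equally likely details then $r=K^{-\alpha}\max_\omega m_0(\omega)$. Accuracy $\eps$ then requires about $\alpha^{-1}\log_2(1/\eps)$ bits of irrelevant detail, and this many suffice.

Announcing coins as in Example~\ref{ex-judge} does not achieve this rate. It is better never to say what the state is. The strategy for part (ii) rules out false states one at a time, and arranges that the probability R withdraws from an excluded state goes to the least likely of the remaining ones. In this way S learns the state while R's belief in it stays as low as possible.

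By (\ref{eq-kraft}) with $F=\{\theta\}$, a very conservative receiver is unlikely to end up with a noticeably lower belief in the true state than she started with. In the limit this is the only restriction. For the next result take $\Theta=\Omega$, so that there are no details, and let $A$ be finite. Let $A_\omega$ be the set of actions that are optimal at some belief $\nu$ with $\nu(\omega)\ge\mu_0(\omega)$.

\begin{proposition}\label{prop-limit}
Suppose that for every $\omega$, each action in $A_\omega$ is uniquely optimal at some belief $\nu$ with $\nu(\omega)\ge\mu_0(\omega)$. Then, as $\alpha\to1$, the value of sequential persuasion converges to
\[
\sum_{\omega\in\Omega}\mu_0(\omega)\max_{a\in A_\omega}v(\omega,a).
\]
\end{proposition}

In the two-state Prosecutor-Judge example the limit is $1/4$. If instead there are two equally likely ways of being innocent, each has prior probability $3/8<1/2$, and the limit is $1$. So three states are enough for the first-best against a sufficiently conservative judge.

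\section{Discussion}\label{sec-discussion}

\subsection{Rules that are not description-invariant}

Theorem~\ref{thm-main} needs some assumption that extends R's bias to the details. Suppose that R distorts her marginal on $\Omega$, in a way that depends only on marginals, but updates correctly on $\theta$ given $\omega$. Then the details are just a randomization device, and we are back in the model with state space $\Omega$. We do not compute the exact value for a given rule on a given finite state space. Theorem~\ref{thm-finite} bounds what S can do there against a conservative Bayesian.

The best known rule outside our class is that of \citet{Grether}, in which the new belief is proportional to $\nu(\theta)^\phi\sigma(x|\theta)^\beta$, with $\phi,\beta>0$. When $\phi\ne1$, as under base-rate neglect, it is not description-invariant. The conclusion of Theorem~\ref{thm-main} holds nevertheless.

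\begin{proposition}\label{prop-grether}
Let $\Theta=\Omega\times\{1,\dots,K\}$, where the second coordinate is uniform and independent of the first. Let R follow Grether's rule with $(\phi,\beta)\ne(1,1)$. Every target can be $\eps$-implemented in at most two periods once $K$ is large enough. If $\beta\ne1$, one period suffices.
\end{proposition}

The rules with $\phi=1$ are divisible, so a second period is worthless against them \citep{Kob}. When $\beta\ne1$ and the state space is rich, there is also next to nothing left for a second period to achieve.

\subsection{Comparison with correlation neglect}\label{subsec-neglect}

\citet{AD} distinguish their biases from correlation neglect partly on the grounds that only the latter gives S the first-best. Our results show that this difference is due to the coarseness of the state space. What remains different is the resource that S needs. Against correlation neglect S needs many signals. Against a conservative Bayesian S needs many signals and also many states, and Proposition~\ref{prop-true} and Theorem~\ref{thm-finite} say how many of each.

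\subsection{Other sequential updating procedures}

\citet{AD} leave for future work the procedure in which a conservative receiver mixes each Bayesian posterior with the original prior $\mu_0$, and not with her latest belief. Such a receiver always has $\bar\nu\ge\alpha m_0$. With an atomless prior this is the only constraint on S.

\begin{proposition}\label{prop-anchor}
Under this procedure, if $\mu_0$ is atomless, a target $\tau$ can be $\eps$-implemented for every $\eps>0$ if and only if $\tau_\omega\ge\alpha m_0$ for every $\omega$.
\end{proposition}

\appendix

\section{Proofs}

We repeatedly use the fact that under an atomless measure any event can be partitioned into pieces with any prescribed measures that have the right sum. By (\ref{eq-rule}) R's belief is always absolutely continuous with respect to $\mu_0$, so it is atomless if $\mu_0$ is. When R is a conservative Bayesian we write $\rho=1-\alpha=1/q$.

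\bigskip

\noindent\textbf{Proof of Theorem \ref{thm-main}}

\smallskip

\noindent(Only if) Under Bayes' rule $\EE[\bar\nu]=m_0$ for every strategy. So a constant target different from $m_0$ cannot be $\eps$-implemented for small $\eps$.

\medskip

\noindent(If) Fix $\tau$ and $\eps$. After perturbing $\tau$ slightly we may assume that all coordinates of $m_0$ and of every $\tau_\omega$ are at least some $\eta>0$.

By responsiveness there is a profile $P=(p_j,\sigma_j)_{j=1}^k$ such that, after reordering the cells,
\[
g=\sum_x\sigma_1(x)D(P,x)-p\ne0 .
\]
The coordinates of $g$ sum to zero and those of $p$ sum to one, so the two vectors are linearly independent. Choose $c\in\RR^k$ with $c\cdot p=0$ and $c\cdot g=1$. Let $\bar c=\max_j|c_j|$ and $\xi(x)=c\cdot D(P,x)$. Then
\begin{equation}\label{eq-xi}
|\xi(x)|\le\bar c\qquad\text{and}\qquad\sum_x\sigma_1(x)\xi(x)=1 .
\end{equation}
Let $\gamma=\min\{\eps,\eta/4\}$ and $p_{\min}=\min_jp_j$. Choose first an integer $N$ and then $\delta>0$ such that
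\begin{equation}\label{eq-param}
\frac{\bar c}{N}\le\frac\eta4,\qquad\frac{\bar c^{\,2}}{N\gamma^2}\le\frac\eps2,\qquad\delta\,|\Omega|\,p_{\min}^{-N}\le\frac{p_1\eta}{2}.
\end{equation}

\noindent\underline{Stage 1}: \emph{Creating disagreement.} Since the rule is not Bayes' rule, there is a profile $P'=(p'_j,\sigma'_j)_j$ such that $D(P',x)\ne B(P',x)$ for some signal $x$ with $\pi(x):=\sum_jp'_j\sigma'_j(x)>0$. By the Cauchy--Schwarz inequality,
\[
H=\sum_{x:\,\pi(x)>0}\pi(x)\sum_j\sqrt{B_j(P',x)D_j(P',x)}<1 .
\]
Choose $n$ with $\delta^{-1/2}H^n\le\eps/2$. Construct random variables $Z_1,\dots,Z_n$ on $\Theta$, each with distribution $p'$, such that $\omega,Z_1,\dots,Z_n$ are independent under $\mu_0$. In period $i\le n$, S uses the information structure $\theta\mapsto\sigma'_{Z_i(\theta)}$.

We claim that after signals $x_1,\dots,x_i$ the variables $\omega,Z_1,\dots,Z_n$ are still independent under R's belief, that $\omega$ has distribution $m_0$, and that $Z_l$ has distribution $D(P',x_l)$ for $l\le i$ and $p'$ for $l>i$. Indeed, if this holds after period $i-1$, then the profile in period $i$ is $P'$, and (\ref{eq-rule}) changes only the distribution of $Z_i$. The same is true of the correct posterior, with $B$ in place of $D$. The signals are independent with distribution $\pi$, and the signals and $Z=(Z_1,\dots,Z_n)$ are jointly independent of $\omega$.

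After the history $h=(x_1,\dots,x_n)$, let $b_h(z)=\prod_iB_{z_i}(P',x_i)$ and $d_h(z)=\prod_iD_{z_i}(P',x_i)$ be the correct probability and R's probability that $Z=z$. Define
\[
E=\{\theta:\ d_h(Z(\theta))\le\delta\,b_h(Z(\theta))\}.
\]
R assigns probability at most $\delta$ to $E$. On the other hand, $d_h(z)>\delta b_h(z)$ implies $b_h(z)\le\delta^{-1/2}\sqrt{b_h(z)d_h(z)}$. Hence for every $\omega$,
\begin{equation}\label{eq-E}
\Pr(\theta\notin E\,|\,\theta\in\Theta_\omega)\le\delta^{-1/2}\,\EE\sum_z\sqrt{b_h(z)d_h(z)}=\delta^{-1/2}H^n\le\frac\eps2 .
\end{equation}

\noindent\underline{Stage 2}: \emph{Learning the payoff state.} R's current belief $\nu$ has marginal $m_0$, and $\nu(E)\le\delta\le\eta/|\Omega|$. We can therefore partition $\Theta$ into events $\{G_\omega\}_{\omega\in\Omega}$ such that, for all $\omega$ and $\omega'$,
\[
E\cap\Theta_\omega\subseteq G_\omega\qquad\text{and}\qquad\nu(G_\omega\cap\Theta_{\omega'})=\frac{m_0(\omega')}{|\Omega|}.
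\]
S announces the index $\hat\omega$ of the event that contains $\theta$. If $\theta\in E$ then $\hat\omega=\omega(\theta)$. R's new belief $\nu_0$ is a mixture of the beliefs $\nu(\cdot|G_\omega)$. Each of these has marginal $m_0$ and is bounded by $|\Omega|\nu$. So $\bar\nu_0=m_0$ and $\nu_0(E)\le\delta|\Omega|$.

\medskip

\noindent\underline{Stage 3}: \emph{Steering.} Let $w=(\tau_{\hat\omega}-m_0)/N$. Its coordinates sum to zero and are at most $1/N$ in absolute value. This stage lasts at most $N$ periods. Denote its signals by $y_1,y_2,\dots$, let $S_t=\xi(y_1)+\dots+\xi(y_t)$, and let $\nu_t$ be R's belief after $t$ of these periods. S stops as soon as $t=N$ or $|S_t-t|>\gamma N$. We define the information structures inductively so that
\begin{equation}\label{eq-induct}
\bar\nu_t=m_0+S_tw\qquad\text{and}\qquad\nu_t(E)\le\delta|\Omega|\,p_{\min}^{-t}.
\end{equation}

This holds at $t=0$. Suppose that it holds at $t$ and that S has not stopped. The point $m_0+tw$ lies between $m_0$ and $\tau_{\hat\omega}$, so the coordinates of $\bar\nu_t$ are at least $\eta-\gamma\ge3\eta/4$. By (\ref{eq-param}), each $m^j=\bar\nu_t+c_jw$ is a probability vector with coordinates at least $\eta/2$, and $\nu_t(E)\le p_1\eta/2$. Also $\sum_jp_jm^j=\bar\nu_t$, because $c\cdot p=0$. We can therefore partition $\Theta$ into $C_1,\dots,C_k$ such that
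\[
E\subseteq C_1\qquad\text{and}\qquad\nu_t(C_j\cap\Theta_\omega)=p_jm^j(\omega)\quad\text{for all }j,\omega .
\]
S uses the signal distribution $\sigma_j$ on $C_j$. The profile is then $P$, and $\nu_t(\cdot|C_j)$ has marginal $m^j$. By (\ref{eq-rule}),
\[
\bar\nu_{t+1}=\sum_jD_j(P,y_{t+1})\,m^j=\bar\nu_t+\xi(y_{t+1})w,
\]
and $\nu_{t+1}\le\nu_t/p_{\min}$. This proves (\ref{eq-induct}).

If $\theta\in E$, then $\theta$ is in $C_1$ in every period, so the signals are independent draws from $\sigma_1$. By (\ref{eq-xi}) and Kolmogorov's maximal inequality, the probability that $|S_t-t|>\gamma N$ for some $t\le N$ is at most $N\bar c^{\,2}/(\gamma N)^2\le\eps/2$. If this does not happen then $\bar\nu_N=\tau_{\hat\omega}+(S_N-N)w$, which is within distance $\gamma\le\eps$ of $\tau_{\hat\omega}=\tau_{\omega(\theta)}$. Together with (\ref{eq-E}), this shows that the strategy $\eps$-implements $\tau$.
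\hfill\qed

\bigskip

\noindent\textbf{Proof of Corollary \ref{cor-value}}

\smallskip

Fix $\eps>0$. The set $A^*$ is compact by the maximum theorem. By regularity there are finitely many actions $a^i$, each uniquely optimal at some belief $\lambda^i$, such that $\max_iv(\theta,a^i)\ge\max_{a\in A^*}v(\theta,a)-\eps$ for all $\theta$. By the maximum theorem again, there is $\delta\in(0,\eps)$ such that every action $a$ that is optimal at a belief within Prokhorov distance $\delta$ of $\lambda^i$ satisfies $\max_\theta|v(\theta,a)-v(\theta,a^i)|\le\eps$. Decrease $\delta$ so that it is below the diameter of $\Theta$ and so that each $v(\cdot,a)$ varies by at most $\eps$ on sets of diameter $\delta$.

Take a maximal set of points of $\Theta$ at mutual distances at least $\delta/3$, and assign each state to a nearest such point. This gives a finite partition $\{\Theta_\omega\}$ into sets of diameter less than $\delta$. Each set contains an open ball and so has positive probability. For each $\omega$ choose $i(\omega)$ to maximize $v(\theta,a^i)$ at some point of $\Theta_\omega$, and let $\tau_\omega$ be the marginal of $\lambda^{i(\omega)}$.

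By Theorem~\ref{thm-main}, some strategy $\delta$-implements $\tau$. If $d(\bar\nu,\tau_\omega)\le\delta$, then $\nu$ and $\lambda^{i(\omega)}$ can be coupled to fall in the same element of the partition with probability at least $1-\delta$. Their Prokhorov distance is then at most $\delta$. So with probability at least $1-\eps$, S obtains at least $\max_{a\in A^*}v(\theta,a)-4\eps$. Since $v$ is bounded, the result follows.
\hfill\qed

\bigskip

\noindent\textbf{Proof of Corollary \ref{cor-fine}}

\smallskip

The set of targets is compact, so it suffices to find $\eta$ for a single target. Take the strategy from the proof of Theorem~\ref{thm-main} that $(\eps/2)$-implements it on $\Omega\times[0,1]$, with marginal $m_0$ and uniform details. The cells used by this strategy, together with the events $\Theta_\omega$, generate a finite partition. Let $\lambda$ be the vector of prior probabilities of its elements.

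The same strategy can be run on any state space with a correspondingly labeled partition, say with probabilities $\lambda'$. Under $\lambda$, every cell of every information structure has positive probability for R at the time it is used. By induction along each history, using (\ref{eq-rule}) and the continuity of $D$, R's belief on the partition is therefore continuous in $\lambda'$ at $\lambda$. The probability of each history given $\omega$ is continuous as well. Hence the strategy $\eps$-implements the target whenever $\lambda'$ is close to $\lambda$. If $\eta$ is small, each $\Theta_\omega$ of the finite space can be divided so that this is the case.
\hfill\qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-true}}

\smallskip

We first record a lemma that will also be used for Theorem~\ref{thm-finite}. Fix a strategy and a terminal history $h=(x_1,\dots,x_T)$ of positive probability. Let $\sigma_t$ be the information structure in period $t$ along $h$, let $\nu_{t-1}$ be R's belief before that period, and let $\nu_h$ be her final belief. Define
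\[
P_\theta(h)=\prod_{t=1}^T\sigma_t(x_t|\theta),\qquad Q_t=\int\sigma_t(x_t|\theta)\,d\nu_{t-1}(\theta),\qquad Q(h)=\prod_{t=1}^TQ_t .
\]
Since $Q_t$ is R's forecast of the signal in period $t$, and forecasts sum to one, we have $\sum_hQ(h)\le1$.

\begin{lemma}\label{lem-density}
If R is a conservative Bayesian, then
\[
\frac{d\nu_h}{d\mu_0}(\theta)\ \ge\ \max\left\{\alpha^T,\ \ \rho^T\,\frac{P_\theta(h)}{Q(h)},\ \ \Big(\frac{P_\theta(h)}{Q(h)}\Big)^{\rho}\right\}.
\]
\end{lemma}

\begin{proof}
In period $t$ the density is multiplied by $\alpha+\rho\ell$, where $\ell=\sigma_t(x_t|\theta)/Q_t$. This factor is at least $\alpha$, which also shows that every $Q_t$ is positive. It is at least $\rho\ell$. It is at least $\ell^\rho$ by the inequality of arithmetic and geometric means.
\end{proof}

We now define $\sigma^{n,n'}$. Let $\kappa=m_{\min}/|\Omega|$. Since $\sum_\omega\kappa\tau_\omega(\omega')\le m_0(\omega')$ for all $\omega'$, there is a random variable $Y:\Theta\to\Omega\cup\{*\}$ with
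\[
\mu_0(\{Y=\omega\}\cap\Theta_{\omega'})=\kappa\,\tau_\omega(\omega')\qquad\text{for all }\omega,\omega'\in\Omega .
\]
Let $Z_1,\dots,Z_n$ be fair coins on $\Theta$, independent of each other and of the pair $(\omega(\theta),Y)$. In the first $n$ periods S announces these coins. Let $E$ be the event that all of them are as announced, so that the true state is in $E$. Let $W$ equal $\omega(\theta)$ on $E$ and $Y$ outside $E$. In each of the next $n'$ periods S announces $W$. The announced value is $\omega(\theta)$.

Let $\nu$ be R's belief after period $n$, and let $s=\nu(E)$. As in Stage 1 of the proof of Theorem~\ref{thm-main}, under $\nu$ the coins are independent of each other and of $(\omega(\theta),Y)$, and this pair has its prior distribution. By interiority $s\le\bar s^{\,n}$ for a constant $\bar s<1$ that depends only on the rule. For a conservative Bayesian $\bar s=1-\alpha/2$. Moreover,
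\[
\nu(\{W=\omega\}\cap\Theta_{\omega'})=(1-s)\,\kappa\,\tau_\omega(\omega')+s\,m_0(\omega)\,\mathbf 1\{\omega'=\omega\}.
\]
So $\nu(W=\omega)\ge\kappa$, and
\begin{equation}\label{eq-W}
\text{the marginal of }\nu(\cdot\,|\,W=\omega)\text{ is within distance }s/\kappa\text{ of }\tau_\omega .
\end{equation}
The last $n'$ statements do not change R's belief conditional on $W=\omega$. By eventual learning of states, her probability of $W\ne\omega$ tends to zero as $n'\to\infty$. For a conservative Bayesian it is at most $\alpha^{n'}$. There are finitely many histories of coins, so (i) and (ii) follow.

For the converse, the first bound in Lemma~\ref{lem-density} gives $\bar\nu(\omega)\ge\alpha^Nm_0(\omega)$. Integrating the second bound over $\Theta_\omega$ gives $\Pr(\Theta_\omega,h)/\nu_h(\Theta_\omega)\le\rho^{-N}Q(h)$. Summing over $h$,
\[
m_0(\omega)\,\EE\big[1/\bar\nu(\omega)\,\big|\,\theta\in\Theta_\omega\big]\le\rho^{-N}.
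\]
By Jensen's inequality, $\EE[\bar\nu(\omega)\,|\,\theta\in\Theta_\omega]\ge\rho^Nm_0(\omega)$.
\hfill\qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm-finite}}

\smallskip

\noindent(i) The third bound in Lemma~\ref{lem-density} says that $\mu_0(\theta)^qP_\theta(h)\le Q(h)\,\nu_h(\theta)^q$. Since $q>1$,
\[
\sum_{\theta\in F}\mu_0(\theta)^qP_\theta(h)\le Q(h)\sum_{\theta\in F}\nu_h(\theta)^q\le Q(h)\,\nu_h(F)^q .
\]
Dividing by $\nu_h(F)^q$ and summing over $h$ gives (\ref{eq-kraft}). It follows that some $\theta\in F$ has $\EE_\theta[\nu(F)^{-q}]\le\|F\|^{-q}$, and then $\EE_\theta[\nu(F)]\ge\|F\|$ by Jensen's inequality. Apply this to a set $F=\Theta_\omega$ with $\|F\|=r$, and note that $d(\bar\nu,\tau_\omega)\ge\nu(\Theta_\omega)$ when $\tau_\omega(\omega)=0$.

\medskip

\noindent(ii) The main step is the following lemma. Say that a history \emph{rules out} a state if it has probability zero in that state.

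\begin{lemma}\label{lem-elim}
Let R's current belief $\nu^0$ have full support, and let $F\subseteq\Theta$ be non-empty. There is a strategy with $|F|-1$ periods such that every terminal history leaves R's probabilities of the states outside $F$ unchanged, rules out all states in $F$ except possibly one state $\theta^*$, and yields a belief $\nu$ with
\[
\nu(\theta^*)\le\rho^{-\rho}\Big(\sum_{\theta\in F}\nu^0(\theta)^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
We maintain a set $U$ of surviving states, initially $U=F$, and remove one state in each period. Let $\nu$ be R's current belief, and suppose that $|U|\ge2$. For each $j\in U$ let $L_j$ be the unique solution of
\[
\sum_{i\in U\setminus\{j\}}(L_j-\nu(i))^+=\rho\,\nu(j).
\]
Define $f_j(i)=(L_j-\nu(i))^+/(\rho\nu(j))$ for $i\in U\setminus\{j\}$, and $f_j(i)=0$ for all other states $i$. The vectors $f_j$ are the rows of a stochastic matrix on $U$. Let $\zeta$ be a stationary distribution of this matrix, and let $\pi$ be the probability vector on $U$ with $\pi_j$ proportional to $\zeta_j/\nu(j)$. Consider the beliefs
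\[
y^j=\nu+\nu(j)\,(f_j-\delta_j),\qquad j\in U,
\]
where $\delta_j$ is the point mass at $j$. Stationarity gives $\sum_j\zeta_j(f_j-\delta_j)=0$, so $\sum_j\pi_jy^j=\nu$. Therefore $\sigma(j|\theta)=\pi_jy^j(\theta)/\nu(\theta)$ is an information structure, and the Bayesian update of $\nu$ after signal $j$ is $y^j$. S uses this structure.

Since $y^j(j)=0$, signal $j$ rules out state $j$, and we set $U'=U\setminus\{j\}$. R's new belief is $\nu'=\nu+\rho\nu(j)(f_j-\delta_j)$. It agrees with $\nu$ outside $U$, and $\nu'(i)=\max\{\nu(i),L_j\}$ for $i\in U'$. In particular $\min_{i\in U'}\nu'(i)=L_j$.

We claim that the quantity
\[
\Phi=\sum_{i\in U}\nu(i)^q-\alpha\min_{i\in U}\nu(i)^q
\]
does not increase. The states in $U'$ gain total probability $\rho\nu(j)$, and every state that gains ends at the level $L_j$. By convexity of $t\mapsto t^q$ and then Young's inequality, with $1/q=\rho$ and $1-1/q=\alpha$,
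\[
\sum_{i\in U'}\big(\nu'(i)^q-\nu(i)^q\big)\le qL_j^{q-1}\rho\,\nu(j)=\nu(j)L_j^{q-1}\le\rho\,\nu(j)^q+\alpha L_j^q .
\]
Subtracting $\nu(j)^q$ from both sides,
\[
\sum_{i\in U'}\nu'(i)^q-\sum_{i\in U}\nu(i)^q\le\alpha\big(L_j^q-\nu(j)^q\big)\le\alpha\Big(\min_{i\in U'}\nu'(i)^q-\min_{i\in U}\nu(i)^q\Big),
\]
which proves the claim. Initially $\Phi\le\sum_{\theta\in F}\nu^0(\theta)^q$. When only $\theta^*$ survives, $\Phi=\rho\,\nu(\theta^*)^q$. The lemma follows.
\end{proof}

Apply Lemma~\ref{lem-elim} to each $\Theta_\omega$ in turn. Each application leaves the probabilities of all states in the other sets unchanged. So at the end R's belief $\nu$ has marginal $m_0$, and each $\Theta_\omega$ contains a \emph{candidate} $\theta_\omega$ with
\[
s_\omega:=\nu(\theta_\omega)\le\rho^{-\rho}\|\Theta_\omega\|\le e^{1/e}\,r .
\]
The true state is one of the candidates. Let $s=\sum_\omega s_\omega$ and $\eta=s/m_{\min}$. Because $e^{1/e}<3/2$, the number $\eta$ is strictly smaller than the bound in the theorem. If $\eta\ge1$ there is nothing to prove, so assume that $s<m_{\min}$.

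Let $\lambda_\omega$ be $\nu$ conditioned on $\Theta_\omega\setminus\{\theta_\omega\}$, and define
\[
y^\omega=\eta\,\delta_{\theta_\omega}+(1-\eta)\sum_{\omega'}\tau_\omega(\omega')\,\lambda_{\omega'} .
\]
The marginal of $y^\omega$ is within distance $\eta$ of $\tau_\omega$. In the next period S sends the signal $\omega$ in state $\theta$ with probability $(s_\omega/\eta)\,y^\omega(\theta)/\nu(\theta)$, and sends a residual signal with the remaining probability. This is feasible. In state $\theta_\omega$ the signal $\omega$ has probability one and the other signals have probability zero. In a state of $\Theta_{\omega'}$ other than the candidate, the total probability of the non-residual signals is
\[
\sum_\omega\frac{s_\omega}{\eta}\cdot\frac{(1-\eta)\,\tau_\omega(\omega')}{m_0(\omega')-s_{\omega'}}\le\frac{m_{\min}-s}{m_0(\omega')-s_{\omega'}}\le1 .
\]

Suppose that the true state is $\theta_\omega$. Then the signal is $\omega$ and the Bayesian update of $\nu$ is $y^\omega$. Since this signal is certain at $\theta_\omega$, the ratio $y^\omega(\theta)/\nu(\theta)$ is maximized at $\theta_\omega$. For every $t\ge1$ the same is true of the ratio $y^\omega(\theta)/\nu_t(\theta)$, where
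\[
\nu_t=\alpha^t\nu+(1-\alpha^t)\,y^\omega,
\]
because the second ratio is an increasing function of the first. So when R holds $\nu_t$, S can send a signal with probability proportional to $y^\omega(\theta)/\nu_t(\theta)$ that is certain at $\theta_\omega$. This signal moves R to $\nu_{t+1}$. As $\nu_t\to y^\omega$, the bound in the theorem is met after finitely many periods.
\hfill\qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-limit}}

\smallskip

\noindent(Upper bound) The set of beliefs at which an action is optimal is compact, and $A$ is finite. So there is $s<1$ such that, for every $\omega$, actions outside $A_\omega$ are optimal only at beliefs with $\nu(\omega)\le s\mu_0(\omega)$. By (\ref{eq-kraft}) with $F=\{\omega\}$ and Markov's inequality, such beliefs have probability at most $s^q$ in state $\omega$, whatever the strategy. This tends to zero as $\alpha\to1$.

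\medskip

\noindent(Lower bound) S first reveals the state. Suppose it is $\omega$, so that R holds $x=\alpha\mu_0+\rho\delta_\omega$. Let $a$ be S's favorite action in $A_\omega$. By assumption, and after a small perturbation, $a$ is uniquely optimal at a full-support belief $y$ with $y(\omega)>\mu_0(\omega)$. Let $w=y-x$. Since $x\to\mu_0$, there are $c,s_0\in(0,1)$ such that, for all $\alpha$ close to $1$, we have $w(\omega)\ge c$ and $x+sw$ is a full-support belief for all $s\in[-2s_0,1+2s_0]$.

As long as R holds a belief $\nu=x+sw$ with $s\in(-s_0,1)$, S uses the binary information structure whose Bayesian posteriors from $\nu$ are $\nu\pm s_0w$. Then $s$ moves by $\pm\rho s_0$. In state $\omega$ it moves up with probability
\[
\frac12\cdot\frac{\nu(\omega)+s_0w(\omega)}{\nu(\omega)}\ge\frac{1+s_0c}{2}.
\]
With $\lambda=(1-s_0c)/(1+s_0c)<1$, the process $\lambda^{s/(\rho s_0)}$ is therefore a supermartingale in state $\omega$, and it starts at $1$. So $s$ leaves $(-s_0,1)$ at the lower end with probability at most $\lambda^{1/\rho}$, which tends to zero. It leaves the interval almost surely, so stopping at a distant fixed date costs arbitrarily little. If it leaves at the upper end, R's belief is within $\rho s_0$ of $y$, and for $\alpha$ close to $1$ she chooses $a$.
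\hfill\qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-grether}}

\smallskip

We may assume that every $\tau_\omega$ has full support and that $\eps<1$. If $\beta\ne1$, S uses a single information structure $\sigma$. If $\beta=1$, S follows $\sigma$ by an uninformative one. In both cases R's final belief in the state $(\omega,z)$ is proportional to $w(\omega)\,\sigma(x|\omega,z)^\gamma$, where $w$ is positive and does not depend on $\sigma$ or $K$, and $\gamma\ne1$. In the first case $\gamma=\beta$, and in the second $\gamma=\phi$.

Let the signal be a pair $(\hat\omega,\hat z)$. In state $(\omega,z)$, the first component equals $\omega$ with probability $1-\eps$ and is otherwise uniform on the other payoff states. Denote these probabilities by $c(\hat\omega|\omega)>0$. Given $\hat\omega$, the second component is uniform on $\{z+1,\dots,z+k_{\omega\hat\omega}\}$ modulo $K$, where the positive integers $k_{\omega\hat\omega}\le K$ are yet to be chosen.

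A signal $(\hat\omega,\hat z)$ has probability $c(\hat\omega|\omega)/k_{\omega\hat\omega}$ in exactly $k_{\omega\hat\omega}$ states of $\Theta_\omega$, and probability zero in the others. So R's final probability of $\omega$ is proportional to
\[
w(\omega)\,c(\hat\omega|\omega)^\gamma\,k_{\omega\hat\omega}^{\,1-\gamma}.
\]
Since $\gamma\ne1$, for each $\hat\omega$ we can choose the integers $(k_{\omega\hat\omega})_\omega$ so that this distribution is within $\eps$ of $\tau_{\hat\omega}$. The choice does not depend on $K$, and it is feasible for all large $K$.
\hfill\qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-anchor}}

\smallskip

Necessity holds because $\bar\nu\ge\alpha m_0$ after every history. For sufficiency, write $\tau_\omega=\alpha m_0+\rho\tau'_\omega$ with $\tau'_\omega\in\Delta(\Omega)$, and use the strategy $\sigma^{n,1}$ of Proposition~\ref{prop-true} for the target $\tau'$.

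After $t\le n$ periods the density of R's belief with respect to $\mu_0$ depends only on $Z_1,\dots,Z_t$. Hence her probability $s_t$ that these coins are as announced satisfies $s_t=\alpha2^{-t}+\rho s_{t-1}$, and $s_t\to0$. Under her belief $\nu$ after period $n$, the pair $(\omega(\theta),Y)$ is independent of the coins and has its prior distribution. So (\ref{eq-W}) holds with $s=s_n$ and with $\tau'$ in place of $\tau$. Her final belief is $\alpha\mu_0+\rho\,\nu(\cdot\,|\,W=\omega(\theta))$, and its marginal is within distance $s_n/\kappa$ of $\tau_{\omega(\theta)}$.
\hfill\qed

\begin{thebibliography}{99}

\bibitem[Alonso and C\^amara(2016)]{AC}
R.~Alonso and O.~C\^amara. Bayesian persuasion with heterogeneous priors. \emph{Journal of Economic Theory}, 165:672--706, 2016.

\bibitem[Azrieli and Das(2025)]{AD}
Y.~Azrieli and R.~Das. Sequential non-Bayesian persuasion. arXiv:2508.09464, 2025.

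\bibitem[Crawford and Sobel(1982)]{CS}
V.~P. Crawford and J.~Sobel. Strategic information transmission. \emph{Econometrica}, 50:1431--1451, 1982.

\bibitem[Cripps(2018)]{Cripps}
M.~W. Cripps. Divisible updating. Working paper, 2018.

\bibitem[de Clippel and Zhang(2022)]{dCZ}
G.~de Clippel and X.~Zhang. Non-Bayesian persuasion. \emph{Journal of Political Economy}, 130:2594--2642, 2022.

\bibitem[Epstein(2006)]{Eps}
L.~G. Epstein. An axiomatic model of non-Bayesian updating. \emph{Review of Economic Studies}, 73:413--436, 2006.

\bibitem[Epstein et~al.(2010)]{ENS}
L.~G. Epstein, J.~Noor, and A.~Sandroni. Non-Bayesian learning. \emph{The B.E. Journal of Theoretical Economics}, 10(1), Article 3, 2010.

\bibitem[Grether(1980)]{Grether}
D.~M. Grether. Bayes rule as a descriptive model: The representativeness heuristic. \emph{Quarterly Journal of Economics}, 95:537--557, 1980.

\bibitem[Grove and Halpern(1998)]{GH}
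A.~J. Grove and J.~Y. Halpern. Updating sets of probabilities. In \emph{Proceedings of the 14th Conference on Uncertainty in Artificial Intelligence}, 1998. arXiv:0906.4332.

\bibitem[Kakutani(1948)]{Kak}
S.~Kakutani. On equivalence of infinite product measures. \emph{Annals of Mathematics}, 49:214--224, 1948.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101:2590--2615, 2011.

\bibitem[Kobayashi(2025)]{Kob}
M.~Kobayashi. Dynamic non-Bayesian persuasion. arXiv:2508.12328, 2025.

\bibitem[Levy et~al.(2022)]{LMR}
G.~Levy, I.~Moreno de Barreda, and R.~Razin. Persuasion with correlation neglect: A full manipulation result. \emph{American Economic Review: Insights}, 4:123--138, 2022.

\bibitem[Teller(1973)]{Teller}
P.~Teller. Conditionalization and observation. \emph{Synthese}, 26:218--258, 1973.

\bibitem[von Beringe and Whitmeyer(2024)]{vBW}
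K.~von Beringe and M.~Whitmeyer. The perils of overreaction. arXiv:2405.08087, 2024.

\bibitem[Whitmeyer(2023)]{Whit}
M.~Whitmeyer. Blackwell-monotone updating rules. arXiv:2302.13956, 2023.

\bibitem[Yang and Yang(2026)]{YY}
F.~Yang and K.~H. Yang. Stochastic optimization and coupling. arXiv:2603.11448, 2026.

\end{thebibliography}

\end{document}
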